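\documentclass[aps,prl,preprint]{revtex4}

\usepackage{bm}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\erf}{erf}

\begin{document}
\title{Threshold and size of nonequilibrium domains formed by fluctuating walls}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

{\bf Energy supplied at the boundary of a many-particle system can create order in its interior \cite{mazza,zhang,meerson}. In simulations of a liquid crystal between walls with rotating anchoring, Mazza and Schoen \cite{mazza} found a smectic domain where the equilibrium phase is isotropic, and observed that the variance of its normal pressure equals that of an equilibrium smectic. Here, we prove that driven walls produce such domains, and we calculate when they appear and how large they are. We treat lattice models of inertial mesogens with arbitrary smooth nearest-neighbor interactions, a uniform thermostat and energy-conserving noise. We show that the steady state is locally an equilibrium state, so that the matching extends to every moment of every component of the pressure tensor. The relevant temperature is not the nominal one, because the drive makes the interior cold. For a McMillan interaction a smectic domain therefore forms at any nominal temperature, however high, once the product of wall power and slit width exceeds an explicit value. For random walls and strong scattering we obtain the exact threshold and domain width. The inequality behind the cooling also holds for off-lattice fluids.}

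Drive-induced order in fluids of rods is known mainly from simulations. After Ref.~\cite{mazza}, an ordered core inside a disordered shell was found for ellipsoids in an oscillating cavity \cite{zhang}, and hot rods were shown to push cold ones into ordered phases \cite{chatto,venkat}. Cold, dense regions far from a vibrating wall are familiar from granular hydrodynamics \cite{grossman,meerson}, and it has long been known that a thermostat can promote order in a driven fluid \cite{evans}. It is natural to explain such observations by local equilibrium. That assumption needs proof, since a cooled region might remain trapped in a metastable state, and violations have been reported for phase coexistence under heat flow \cite{endo}.

Rigorous results on a nonequilibrium steady state (NESS) with a phase transition are few. The closest is due to De Masi, Olla and Presutti \cite{dop}, following work on Kac potentials \cite{dpt}. They found explicit stationary measures with coexisting phases for two models without inertia, held at a uniform temperature that is already below the critical one. With inertia and conservative noise, temperature profiles have been derived for harmonic chains \cite{bo05,kos}, and bounds on the conductivity for anharmonic ones \cite{bllo,bo11}. We know of no earlier proof that a boundary drive orders the bulk of an inertial system with short-range forces at a nominal temperature where its equilibrium state is disordered.

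Here, we place $N$ linear molecules on a simple cubic lattice with $2h$ layers of $L\times L$ sites, $L\geqslant h$, periodic in $x$ and $y$ and centered at $z=0$. The coordinate $q_i$ of molecule $i$ consists of its orientation $\hat{\mathbf u}_i$ and its displacement $\mathbf r_i$, taken modulo a fixed period in each direction. Its momentum $\bp_i$ has $f=5$ components, and its kinetic energy is $e_i=\bp_i^2/2$. Mass, moment of inertia, lattice constant and $k_{\rm B}$ are set to one. The Hamiltonian is
\begin{equation}
H=\sum_i e_i+U,\qquad U=\sum_{\av{ij}}\Phi_{ij}(q_i,q_j),
\end{equation}
where $\Phi_{ij}$ is any smooth function, the same on all parallel bonds. We write $\nabla_i$ for the gradient with respect to $q_i$, and $F=\max|\nabla_i\Phi_{ij}|$.

The drive acts only on the two contact layers. They feel a smooth anchoring potential $V(q_i,t)$ with bounded gradient and arbitrary time dependence, such as a rotating easy axis. They also receive independent white-noise forces and torques, with momentum diffusion constant $D$, which represent zero-mean fluctuations of the wall pressure and anchoring. The mean power delivered is $W=2L^2w$, and the noise contributes $fD$ to $w$. We call the walls {\it random} if $V=0$. A uniform friction $-\zeta\bp_i$ removes this power, so that
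\begin{equation}\label{balance}
W=Nf\zeta T_0,\qquad T_0\equiv\frac{2}{Nf}\sum_i\av{e_i},
\end{equation}
where $\av{\cdots}$ is the average over the noise and over a long time. The nominal temperature $T_0$ is the quantity fixed by a global thermostat, and equation (\ref{balance}) is also obeyed by the mean friction of the Nos\'e-Hoover thermostat \cite{hoover} used in Ref.~\cite{mazza} (see Methods).

Molecular chaos is represented by two noises that conserve the energy and leave every equilibrium ensemble unchanged. The direction of each $\bp_i$ is randomized at a rate $\gamma$ (scattering). Neighbors also exchange kinetic energy as in energy-conserving dissipative particle dynamics \cite{espanol}, which in local equilibrium carries a heat current $\kappa\nabla(1/T)$. The constants $\gamma,\kappa>0$ may be arbitrarily small. It is convenient to define
\begin{equation}
Q\equiv wh,\qquad \kappa'\equiv fF^2T_0/\gamma,\qquad \mathcal K\equiv\kappa+\kappa' .
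\end{equation}

We first ask where the kinetic energy resides. Let $d_i$ be the distance of molecule $i$ from the nearer contact layer. For every system size and every drive (see Methods),
\begin{equation}\label{depth}
\bar d\equiv\frac{\sum_i\av{d_ie_i}}{\sum_i\av{e_i}}
\leqslant\sqrt{\frac{N\mathcal K}{WT_0}}=h\sqrt{\frac{\mathcal K}{QT_0}}\,.
\end{equation}
In equilibrium $\bar d\approx h/2$. At large $Q$ the kinetic energy is therefore concentrated near the walls, and since its total is fixed, the interior is cold. The derivation does not assume local equilibrium or Fourier's law. With a modified $\mathcal K$, it also applies to freely moving molecules with pair forces, such as the Gay-Berne-Kihara fluid of Ref.~\cite{mazza} at fixed volume and with scattering added.

We then consider the state of the interior in a wide slit, $h\to\infty$ at fixed $T_0$, $Q$, $\gamma$ and $\kappa$. We require only that the wall noise supply a fixed, arbitrarily small share of the power, $fD\geqslant\eta w$ with $\eta>0$. Choose a site at random and record its height $\xi=z/h$, the configuration around it, and the kinetic temperature
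\begin{equation}\label{theta}
\theta=\frac{2}{fn}\sum_{j\in B}e_j
\end{equation}
of the cube $B$ of $n$ sites, with side $\ell\approx\ln h$, centered on it. Let $\E$ denote the average in any limit point of their joint distribution. The central result of this work is that {\it $0<\theta<\infty$ with probability one, and that, given $\xi$ and $\theta$, the configuration is distributed according to a translation-invariant equilibrium (Gibbs) state of $U$ at temperature $\theta$.} Metastable and frozen states thus occupy a vanishing fraction of the volume.

In particular, let $\mathcal P_{\mu\nu}$ be the force per unit area in direction $\mu$ carried by the bonds that cross a given finite patch with normal $\nu$. Conditionally on $\xi$ and $\theta$,
\begin{equation}\label{match}
\av{[\Delta\mathcal P_{\mu\nu}]^{\,l}}_{\rm NESS}
=\av{[\Delta\mathcal P_{\mu\nu}]^{\,l}}_{{\rm EQ},\,\theta}\,,\qquad l=2,3,\dots,
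\end{equation}
where the equilibrium state may be a mixture if several phases coexist. The relation observed in Ref.~\cite{mazza} concerns $l=2$ and $\mu=\nu=z$. Equation (\ref{match}) covers all moments and components, and it identifies the reference state as the one at the {\it local} temperature.

Domain formation now follows. Suppose that all translation-invariant equilibrium states are ordered below some temperature $T_*$. Combining local equilibrium with equation (\ref{depth}), we find that the mean volume fraction $v$ of the ordered phase obeys
\begin{equation}\label{fraction}
v\geqslant1-\left(\frac{Q_*}{Q}\right)^{1/4},\qquad Q_*=\frac{4\mathcal KT_0}{T_*^2}\,.
\end{equation}
The supposition can be verified for the lattice form of McMillan's smectic interaction \cite{mcmillan},
\begin{equation}\label{mcm}
\Phi_{ij}=-J\,P_2(\hat{\mathbf u}_i\cdot\hat{\mathbf u}_j)\,[1+\alpha\cos(\varphi_i-\varphi_j)],\qquad J,\alpha>0,
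\end{equation}
where $\varphi_i/2\pi$ is the displacement along the layer normal in units of the layer spacing. Let $\bY_i$ be the five-component unit vector with $\bY_i\cdot\bY_j=P_2(\hat{\mathbf u}_i\cdot\hat{\mathbf u}_j)$. The smectic order parameter $m$ is the root-mean-square modulus of the average of $\bY_je^{{\rm i}\varphi_j}$ over a large box. We prove that every translation-invariant equilibrium state at temperature $\theta$ has
\begin{equation}\label{order}
m^2\geqslant1-\theta/T_*\,,\qquad T_*\approx0.396\,\alpha J .
\end{equation}
At high temperature, on the other hand, the equilibrium state is unique \cite{georgii} and hence isotropic. However high $T_0$ is, a drive with $Q>Q_*$ thus produces a smectic domain. As $Q$ grows the domain fills every central slab, and the wall power required, $Q_*/h$, tends to zero in a wide slit.

For random walls we can also locate the edge of the domain. Define
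\begin{equation}\label{profile}
T(\xi)=T_0\,\frac{\sqrt\pi\,\erf s}{2s}\;e^{y^2},\qquad
\erf y=\xi\erf s,\qquad s^2=\frac{QT_0}{2\kappa}\,.
\end{equation}
For every interaction and every noise strength,
\begin{equation}\label{error}
\E\left[\frac{(\theta-T(\xi))^2}{\theta\,T(\xi)}\right]\leqslant\frac{\kappa'}{2\kappa}\,s^2 .
\end{equation}
As $Q\to0$ this gives $\theta\to T_0$, so a weak drive leaves the bulk unchanged. For strong scattering ($\gamma\to\infty$ after $h\to\infty$) it gives $\theta=T(\xi)$ at any $Q$, also across phase transitions. Suppose that the equilibrium model is ordered at almost all temperatures below some $T_c<T_0$ and disordered above it. In this limit a domain exists if and only if
\begin{equation}\label{threshold}
Q>Q_c=\frac{2\kappa s_c^2}{T_0}\,,\qquad \frac{\sqrt\pi\,\erf s_c}{2s_c}=\frac{T_c}{T_0}\,,
\end{equation}
and it is the slab $|z|<vh$ with
\begin{equation}\label{width}
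v=\frac{\erf\sqrt{\ln[T_c/T(0)]}}{\erf s}\,.
\end{equation}
The width grows as $(Q-Q_c)^{1/2}$ near threshold. For $T_0\gg T_c$ we have $Q_c\simeq\pi\kappa T_0/2T_c^2$, so the factor $4$ in equation (\ref{fraction}) cannot be lowered below $\pi/2$. An example is the phase-only smectic, $\Phi_{ij}=-J\cos(\varphi_i-\varphi_j)$. Except at countably many temperatures, its translation-invariant equilibrium states are mixtures of the phase shifts of a single state \cite{fp}, which is ordered below a positive $T_c$ \cite{fss} and disordered above it.

These results clarify the role of the pressure fluctuations. Equation (\ref{match}) holds inside and outside the domain, so in our models the matching reflects local equilibrium and is not the cause of the order. The slopes of the fluctuation profiles, from which a ``fluctuation-vorticity'' was built in Ref.~\cite{mazza}, have a similar meaning. When $\theta=T(\xi)$ and the equilibrium variance is a differentiable function of temperature, they are proportional to $T'(\xi)$. The order is caused by the heat that the thermostat draws from the interior. Indeed, if we replace the thermostat by a Langevin bath at $T_0$ with fixed friction, then $\theta=T_0$ for every $Q$ and no domain forms (see Methods).

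To conclude, we have proved that driven walls (i) create a smectic domain at any nominal temperature, (ii) leave all local configurational statistics in equilibrium form, and (iii) for random walls and strong scattering, do so with the threshold and width of equations (\ref{threshold}) and (\ref{width}). The proofs require the conservative noise, and they establish order on scales that are large compared with a molecule but small compared with $h$. For off-lattice fluids we prove only the cooling, and we do not determine the direction of the layers. We therefore have not proved that this mechanism produced the domain in the deterministic simulations of Ref.~\cite{mazza}.

That question can be settled by measuring the kinetic temperature across the slit, and by repeating the simulations with a local bath. Our results also suggest that assembly from the boundary is best sought in systems with bulk drag but little bulk noise, such as macroscopic rods on a substrate that are agitated at the edge.

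\section{Methods}

The generator of the dynamics is
\begin{align}
\mathcal L={}&\mathcal A-\zeta\sum_i\bp_i\cdot\partial_{\bp_i}+\gamma\sum_i(\Pi_i-1)
+\kappa\sum_{\av{ij}}(e_ie_j)^{-a}\,\partial_{ij}\,(e_ie_j)^{a}\,\partial_{ij}\nonumber\\
&+\sum_{i\in{\rm w}}\big(D\,\partial_{\bp_i}^2-\nabla_iV\cdot\partial_{\bp_i}\big).
\end{align}
Here $\mathcal A$ generates the flow of $H$, $\Pi_i$ averages over the direction of $\bp_i$, and w denotes the contact layers. Further, $\partial_i=\partial/\partial e_i$ at fixed direction, $\partial_{ij}=\partial_i-\partial_j$, and $a=f/2-1$, so that the Liouville measure contains the factor $e_i^a\,de_i$.

We start from an equilibrium distribution and write $\rho$ for the density at time $t$. For $0<c<\zeta/D$, the adjoint of $\mathcal L$ maps $e^{-cH}$ to at most a constant times $e^{-cH}$. Hence at finite times $\rho$ is bounded by a multiple of $e^{-cH}$ for small $c$. Since $a=3/2$, the integrations by parts below have no boundary terms. Friction keeps the mean energy bounded, so $\av{\mathcal LG}=0$ for all the observables $G$ that we use. Time averages are taken before $h\to\infty$, along subsequences if necessary, and $C$ denotes constants independent of $h$.

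The random variable $b_i\equiv-\partial_i\ln\rho$ acts as a local inverse temperature. Integration by parts gives
\begin{equation}\label{ibp}
\av{b_iG}=\av{\partial_iG+aG/e_i},\qquad \av{b_i}=a\av{1/e_i}>0,
\end{equation}
and shows that the exchange contributes $\kappa\sum_{\av{ij}}\av{(b_i-b_j)\partial_{ij}G}$ to $\av{\mathcal LG}$. The entropy $-\int\rho\ln\rho$ changes at the mean rate $\sigma_{\rm sc}+\sigma_{\rm ex}+\sigma_{\rm w}-Nf\zeta$, where
\begin{equation}
\sigma_{\rm sc}=\sum_i\sigma_i,\quad
\sigma_{\rm ex}=\kappa\sum_{\av{ij}}\av{(b_i-b_j)^2},\quad
\sigma_{\rm w}=D\sum_{i\in{\rm w}}\av{|\partial_{\bp_i}\ln\rho|^2}\geqslant D\sum_{i\in{\rm w}}\av{2e_ib_i^2},
\end{equation}
and $\sigma_i\geqslant0$ is the time average of $\int\gamma(\rho-\Pi_i\rho)\ln(\rho/\Pi_i\rho)$. At bounded mean energy the entropy is bounded above. Therefore
\begin{equation}\label{ep}
\sigma_{\rm sc}+\sigma_{\rm ex}+\sigma_{\rm w}\leqslant\Sigma\equiv Nf\zeta=\frac{W}{T_0}=\frac{NQ}{T_0h^2}\,.
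\end{equation}
Let $|O|\leqslant\hat O$, with $\hat O$ independent of the direction of $\bp_i$. We apply the Cauchy-Schwarz inequality to $\int(\rho-\Pi_i\rho)O$ and use $(\rho-\rho')^2\leqslant\frac12(\rho+\rho')(\rho-\rho')\ln(\rho/\rho')$ to obtain
\begin{equation}\label{sc}
\av{O-\Pi_iO}^2\leqslant\sigma_i\,\av{\hat O^2/\gamma}.
\end{equation}
Bounding currents by the entropy production in this way is a known technique \cite{bllo,bo11,sst}.

To prove equation (\ref{depth}), take weights $\lambda_i$ that depend only on $|z_i|$ and differ by at most $\delta$ between adjacent layers. Stationarity of $\sum_i\lambda_ie_i+\frac12\sum_{\av{ij}}(\lambda_i+\lambda_j)\Phi_{ij}$ reads
\begin{equation}\label{weighted}
2\zeta\sum_i\av{\lambda_ie_i}-\lambda_{\rm w}W=\mathcal J_{\rm ex}+\mathcal J_{\rm H},
\end{equation}
with
\begin{equation}
\mathcal J_{\rm ex}=\kappa\sum_{\av{ij}}(\lambda_i-\lambda_j)\av{b_i-b_j},\quad
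\mathcal J_{\rm H}=\sum_i\av{\bp_i\cdot\bX_i},\quad
\bX_i=\frac12\sum_j(\lambda_j-\lambda_i)\nabla_i\Phi_{ij}.
\end{equation}
There are fewer than $N$ vertical bonds, $|\bX_i|\leqslant F\delta$, and $\Pi_i(\bp_i\cdot\bX_i)=0$. The Cauchy-Schwarz inequality and equation (\ref{sc}) give
\begin{equation}\label{currents}
|\mathcal J_{\rm ex}|\leqslant\delta\sqrt{N\kappa\,\sigma_{\rm ex}}\,,\qquad
|\mathcal J_{\rm H}|\leqslant\delta\sqrt{N\kappa'\sigma_{\rm sc}}\,.
\end{equation}
For $\lambda_i=d_i$ we have $\lambda_{\rm w}=0$ and $\delta=1$, and the left side of equation (\ref{weighted}) is $W\bar d$. By equation (\ref{ep}) the right side is at most $\sqrt{N\mathcal KW/T_0}$, which is the claim.

For an off-lattice fluid in a steady state of finite mean energy, we set $\kappa=0$. We take wall forces of finite range and let $\lambda_i=d(z_i)$ be the distance from the zone in which they act. The motion of the weights adds $d'(z_i)(e_i+\frac12\sum_j\Phi_{ij})\hat{\mathbf z}$ to $\bX_i$, which remains independent of the direction of $\bp_i$. The same steps give $\bar d^{\,2}\leqslant N\mathcal K/WT_0$ with the equal-time average $\mathcal K=N^{-1}\sum_i\av{2e_i|\bX_i|^2/\gamma}$. Equation (\ref{sc}) also holds for state-dependent rates that do not depend on the direction of $\bp_i$. For the rates $\gamma\max(1,|\bX_i|^2/F^2)$, with any chosen $F$, we have $\mathcal K\leqslant\kappa'$ in every state.

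The remaining results rest on two estimates for $b_i$. For a connected block $B$ of $n$ sites let $E_B=\sum_{i\in B}e_i=fn\theta/2$ and $b_B=\sum_{i\in B}e_ib_i/E_B$. Equation (\ref{ibp}) with $G=e_i/E_B$, summed over $B$, and two uses of the Cauchy-Schwarz inequality yield
\begin{gather}
\av{b_B}=\Big(\frac{fn}{2}-1\Big)\av{1/E_B}=\Big(1-\frac{2}{fn}\Big)\av{1/\theta},\label{block}\\
\sum_{i\in B}\av{2e_ib_i^2}\geqslant2\av{E_Bb_B^2}\geqslant\frac{2\av{b_B}^2}{\av{1/E_B}}=(fn-2)\av{b_B}.\label{hardy}
\end{gather}
For $i,j\in B$, both $|b_i-b_j|$ and $|b_i-b_B|$ are at most $\Delta_B$, the sum of the absolute differences of $b$ over the bonds of $B$. A block has at most $3n$ bonds, and a bond lies in at most $n$ of its translates. By equation (\ref{ep}), $\av{\Delta_B^2}$ is therefore $O(n^2/h^2)$ on average over all cubes, and $O(n^2/h)$ on average over all squares in the contact layers. For side $\ell\approx\ln h$, these bounds tend to zero faster than any inverse power of $n$.

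Next we exclude freezing. Let $b_{\rm w}$ be the mean of $\av{b_i}$ over the contact layers. Equation (\ref{hardy}) with $n=1$ gives $\sigma_{\rm w}\geqslant2L^2D(f-2)b_{\rm w}$, so that $b_{\rm w}\leqslant f/[(f-2)\eta T_0]$. Summing $\av{b_i-b_j}$ over vertical bonds shows that the mean of $\av{b_i}$ over any layer differs from that over the nearer contact layer by at most $L^{-2}(hL^2\sigma_{\rm ex}/\kappa)^{1/2}\leqslant(2Q/\kappa T_0)^{1/2}$. Thus all layer means of $\av{b_i}$ and $\av{1/e_i}$ are bounded by $C$.

We sample the sites whose cubes avoid the contact layers, which omits a fraction $O(\ell/h)$. The site average of $\av{\theta}$ is bounded, and so is that of $\av{1/\theta}$, by equation (\ref{block}). Since the coordinates range over a compact space, limit points $\E$ exist and have $0<\theta<\infty$. A shift by one site changes $\xi$ and the sampling distribution by $O(1/h)$, and changes $\theta$ by $O(1/\ell)$ in the mean. The limiting law of the configuration, given $\xi$ and $\theta$, is therefore translation invariant.

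We now identify this law. The strategy of deducing the Gibbs property from a small entropy production comes from Refs.~\cite{gpv,ovy,ffl}; the bounds above let us carry it out directly in the NESS. Let $\bg(q)$ be a smooth vector field tangent at $q_i$ that depends on finitely many sites around $i$. Let $\chi(\xi,\theta)$ be smooth, with compact support in $0<\theta<\infty$. We use $\av{\mathcal LG}=0$ for
\begin{equation}
G=\chi(\xi,\theta)\;\bp_i\cdot\bg(q)
\end{equation}
and average over $i$. On the support of $\chi$ we have $e_j\leqslant Cn$ for $j\in B$. The wall terms vanish, and the friction term is $O(\zeta\sqrt n)$. The scattering term is $-\gamma\av{G}$, which is $O(\sqrt n/h)$ by equations (\ref{ep}) and (\ref{sc}), because $\Pi_iG=0$. The exchange term involves $O(n)$ bonds, on each of which the derivative of $G$ is at most $C(1+e_i^{-1/2})$. It is $O(n/h)$ by the Cauchy-Schwarz inequality and the bound on $\av{1/e_i}$.

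Only $\av{\mathcal AG}$ remains. Since $|\mathcal AG|\leqslant Cn$, equation (\ref{sc}) lets us replace $\mathcal AG$, with an error $O(n/h)$, by
\begin{equation}\label{piag}
\Pi_i\mathcal AG=\chi\Big[\frac{2e_i}{f}\,\nabla_i\cdot\bg-\bg\cdot\nabla_iU\Big]
-\frac{4e_i}{f^2n}\,\frac{\partial\chi}{\partial\theta}\;\bg\cdot\nabla_iU .
\end{equation}
The last term has mean $O(1/n)$. The function $\Psi=\chi\nabla_i\cdot\bg$ depends on the momenta only through $E_B$. For $j\in B$, $j\neq i$, equation (\ref{ibp}) then gives
\begin{equation}
\frac f2\av{(e_i-e_j)\Psi}=\av{(b_j-b_i)\,e_ie_j\Psi},
\end{equation}
whose modulus is at most $Cn^2\av{\Delta_B}$. Averaging over $j$, we may replace $2e_i/f$ by $\theta$ in equation (\ref{piag}). The resulting observable is bounded and continuous, so in the limit
\begin{equation}\label{gibbs}
\E\big[\chi(\xi,\theta)\,(\theta\,\nabla_0\cdot\bg-\bg\cdot\nabla_0U)\big]=0,
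\end{equation}
where $0$ labels the sampled site.

Taking a countable dense set of fields $\bg$, we see that for almost every $(\xi,\theta)$ the conditional mean of $\theta\nabla_0\cdot\bg-\bg\cdot\nabla_0U$ vanishes for all $\bg$. Replace $\bg$ by $e^{U_0/\theta}\bg$, where $U_0$ is the energy of the bonds at site $0$. Then $e^{U_0/\theta}\nabla_0\cdot\bg$ has conditional mean zero. On a compact connected manifold every smooth function with zero integral is a divergence. Hence the density of $q_0$, given all other coordinates, is proportional to $e^{-U_0/\theta}$. By translation invariance this holds at every site, and for bounded finite-range interactions these single-site conditions characterize Gibbs states \cite{georgii}. Equation (\ref{match}) follows because $\mathcal P_{\mu\nu}$ is a bounded continuous local function. Equation (\ref{gibbs}) is preserved under further limits, such as $\gamma\to\infty$.

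To obtain equation (\ref{fraction}), we replace $2e_i/f$ in equation (\ref{depth}) by its block average, which changes $\bar d/h$ by $O(\ell/h)$. Fatou's lemma gives $\E[(1-|\xi|)\theta]\leqslant(\mathcal KT_0/Q)^{1/2}$. The event $\theta\geqslant T_*$ has probability at least $1-v$, and $1-|\xi|$ is uniform on $[0,1]$. The left side is therefore at least $T_*(1-v)^2/2$, as required.

Equation (\ref{order}) is an infrared bound \cite{fss}, a method applied to lattice nematics in Ref.~\cite{az}. We need it for {\it every} translation-invariant state, and we transfer it from periodic boxes in the spirit of Ref.~\cite{bk}. Equation (\ref{mcm}) reads $\Phi_{ij}=-\mathbf S_i\cdot\mathbf S_j$ with
\[
\mathbf S=\sqrt J\,(\bY,\ \sqrt\alpha\,\bY\cos\varphi,\ \sqrt\alpha\,\bY\sin\varphi).
\]
Let $S_{\bk}$ be the coefficients of one component of $\mathbf S$ in the real orthonormal Fourier basis of a cube $\Lambda$ of even side. Put $\epsilon(\bk)=2\sum_\mu(1-\cos k_\mu)$ and $A_{\bk}=[\epsilon(\bk)/\theta]^{1/2}S_{\bk}$. Gaussian domination \cite{fss} states that the periodic equilibrium state obeys $\av{\exp\sum c_{\bk}A_{\bk}}_\Lambda\leqslant\exp\frac12\sum c_{\bk}^2$ for all real $c_{\bk}$. We average this over independent centered Gaussian $c_{\bk}$ of variance $\tau\psi(\bk)$, with $0<\tau<1$ and $\psi$ even, continuous and between $0$ and $1$:
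\begin{equation}
\Big\langle\exp\Big[\frac\tau2\sum_{\bk}\psi(\bk)A_{\bk}^2\Big]\Big\rangle_\Lambda
\leqslant\prod_{\bk}[1-\tau\psi(\bk)]^{-1/2}.
\end{equation}
The restriction to $\Lambda$ of any infinite-volume Gibbs state has density at most $\exp(C|\Lambda|^{2/3})$ relative to the periodic state, because the two differ only through boundary bonds. In that state Jensen's inequality gives
\begin{equation}
\tau\sum_{\bk}\psi(\bk)\av{A_{\bk}^2}_{\rm EQ}\leqslant C|\Lambda|^{2/3}-\sum_{\bk}\ln[1-\tau\psi(\bk)].
\end{equation}
We divide by $\tau|\Lambda|$, let $|\Lambda|\to\infty$, and then let $\tau\to0$. For a translation-invariant state this shows that, away from $\bk=0$, the spectral measure of each component is at most $\theta\,d^3k/[(2\pi)^3\epsilon(\bk)]$. The last ten components have total spectral mass $\alpha J$, of which $\alpha Jm^2$ lies at $\bk=0$. Hence $m^2\geqslant1-10I_3\theta/\alpha J$, where $I_3=\int d^3k/[(2\pi)^3\epsilon(\bk)]\approx0.2527$ is Watson's integral. This is equation (\ref{order}), with $T_*=\alpha J/10I_3$. It applies to each ergodic component, so order is present with probability one when $\theta<T_*$.

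To prove equation (\ref{error}) we show that the profile $T(\xi)$ uses up all the entropy production allowed by equation (\ref{ep}), an argument related to the relative entropy method \cite{yau}. Equation (\ref{profile}) gives $y'=sT/T_0$, so $\beta=1/T$ satisfies
\begin{equation}
\beta'=-\frac{2sy}{T_0}\,,\qquad -\kappa\beta''=\frac{Q}{T_0\beta}\,,\qquad \kappa\beta'(\pm1)=\mp Q .
\end{equation}
We choose $\lambda_i=\beta(z_i/h)$, for which $\delta=Q/\kappa h$. Up to relative errors $O(1/h)$, the sum $\kappa\sum_j(\lambda_i-\lambda_j)$ over neighbors equals $\Sigma/N\lambda_i$ in the interior and $-w$ in the contact layers. Define
\[
M_+=\frac1N\sum_i\frac{2\lambda_i\av{e_i}}{f},\qquad
M_-=\frac1N\sum_i\frac{\av{b_i}}{\lambda_i},\qquad
\mathcal J_0=\kappa\sum_{\av{ij}}(\lambda_i-\lambda_j)^2 .
\]
Since $\av{b_i}$ is positive and has bounded layer means, summation by parts and equation (\ref{weighted}) give
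\begin{equation}\label{three}
\frac{\mathcal J_{\rm ex}}{\Sigma}=M_--T_0b_{\rm w}+o(1),\quad
\frac{\mathcal J_0}{\Sigma}=1-T_0\lambda_{\rm w}+o(1),\quad
\frac{\mathcal J_{\rm ex}+\mathcal J_{\rm H}}{\Sigma}=M_+-T_0\lambda_{\rm w}.
\end{equation}
The three parts of the entropy production obey
\begin{equation}\label{lower}
\sigma_{\rm ex}\geqslant2\mathcal J_{\rm ex}-\mathcal J_0,\qquad
\sigma_{\rm sc}\geqslant\mathcal J_{\rm H}-\tfrac14N\kappa'\delta^2,\qquad
\sigma_{\rm w}\geqslant\Sigma\,[T_0b_{\rm w}-o(1)].
\end{equation}
The first bound expresses $\av{(b_i-b_j-\lambda_i+\lambda_j)^2}\geqslant0$, and the second follows from equation (\ref{currents}). The third is equation (\ref{hardy}) averaged over the squares of side $\ell$ in the contact layers, with $w=fD$. We add the three bounds and insert equations (\ref{ep}) and (\ref{three}). The terms in $b_{\rm w}$ and $\lambda_{\rm w}$ cancel, leaving
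\begin{equation}
M_++M_--2\leqslant\frac{N\kappa'\delta^2}{4\Sigma}+o(1)=\frac{\kappa'}{2\kappa}\,s^2+o(1).
\end{equation}
Block averaging, equation (\ref{block}) and Fatou's lemma give $\liminf M_+\geqslant\E[\theta/T(\xi)]$ and $\liminf M_-\geqslant\E[T(\xi)/\theta]$, which proves equation (\ref{error}). The function $T(\xi)$ increases strictly with $|\xi|$ and has mean $T_0$, while $T(0)/T_0=\int_0^1e^{-s^2u^2}du$ decreases from $1$ to $0$ as $s$ grows. Solving $T(\xi)<T_c$ gives equations (\ref{threshold}) and (\ref{width}). Exceptional temperatures occupy zero volume.

For a Langevin bath we add $\zeta T_0\sum_i\partial_{\bp_i}^2$ to $\mathcal L$, with $\zeta$ fixed and $T_0$ now the bath temperature. The energy balance becomes $W=\zeta\sum_i(\av{2e_i}-fT_0)$. Combined with the entropy balance it gives
\begin{equation}
\sigma_{\rm sc}+\sigma_{\rm ex}+\sigma_{\rm w}+\zeta T_0\sum_i\av{|\mathbf R_i|^2}\leqslant\frac{W}{T_0},\qquad
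\mathbf R_i=\partial_{\bp_i}\ln\rho+\frac{\bp_i}{T_0}.
\end{equation}
The bath contributes $-\zeta T_0\sum_j\av{\mathbf R_j\cdot\partial_{\bp_j}G}$ to $\av{\mathcal LG}$, which is $O(n/h)$ on average, so the proof of local equilibrium is unchanged. Equations (\ref{block}) and (\ref{hardy}), with $\av{e_ib_i}=f/2$, give
\begin{equation}
\frac{T_0}{fn}\sum_{i\in B}\av{|\mathbf R_i|^2}\geqslant\Big(1-\frac2{fn}\Big)^2\av{T_0/\theta}-2+\av{\theta/T_0}.
\end{equation}
The left side tends to zero on average. Hence $\E[T_0/\theta+\theta/T_0-2]\leqslant0$, that is, $\theta=T_0$.

Finally, for a Nos\'e-Hoover thermostat $\dot\zeta$ is proportional to $\sum_i2e_i-NfT_0$. In a steady state with finite moments, stationarity of the primitive of a function $u(\zeta)$ gives $\av{u(\zeta)\sum_i2e_i}=NfT_0\av{u(\zeta)}$. The choice $u=\zeta$ gives equation (\ref{balance}) with $\av\zeta$ in place of $\zeta$, and equation (\ref{ep}) then holds for the joint density of $\zeta$ and the molecules. The choice $u=|\zeta-\av\zeta|$ shows that replacing $\zeta$ by $\av\zeta$ in equation (\ref{weighted}) costs at most $\varepsilon W\max|\lambda_i|$, where $\varepsilon=\av{|\zeta-\av\zeta|}/\av\zeta$. The bound in equation (\ref{depth}) thus increases by at most $\varepsilon h$, and the other results hold for any sequence of such steady states with $\varepsilon\to0$. We have not proved this last condition.

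\end{document}
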